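\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\cv}{\operatorname{Conv}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cone}{\mathbin{{\times}\mkern-11mu{\times}}}

\begin{document}
\title[The density estimate for soap film-like surfaces]{A short proof of
the density estimate for soap film-like surfaces spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gulliver, Park, Pyo, and Seo showed that a soap film-like surface $\Sigma$
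spanning a graph $\Gamma$ in a Cartan--Hadamard manifold of curvature at
most $-\kappa^2$ has density
$\Theta(\Sigma,p)\le\frac1{2\pi}\{TC(\Gamma)-\kappa^2\area(p\cone\Gamma)\}$.
We derive this estimate from the first variation formula and a pointwise
inequality along the edges of $\Gamma$. The proof needs no comparison cone,
no Gauss--Bonnet formula, and no double cover of the graph. We also treat
the case of equality and recover their regularity theorems for graphs of
small total curvature. Under a positive curvature bound $b^2$ the same proof
applies at distances less than $\pi/(2b)$.
\end{abstract}

\maketitle

\section{Introduction}

The total curvature of a wire limits the number of sheets of a spanning
minimal surface that can pass through one point. This is the principle
behind the 2002 theorem of Ekholm, White, and Wienholtz \cite{EWW}, by which
a minimal surface in $\mathbb R^n$ is embedded if its boundary is a Jordan
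curve of total curvature at most $4\pi$. In 2003, Choe and Gulliver
\cite{CG} found that an ambient curvature bound $-\kappa^2$ improves the
estimate at a point $p$ by $\kappa^2\area(p\cone\Gamma)$. Here the
\emph{geodesic cone} $p\cone\Gamma$ is swept out by the segments joining $p$
to the boundary $\Gamma$, and its area is counted with multiplicity. The
number of sheets is measured by the \emph{density}
\[
\Theta(\Sigma,p)=\limsup_{\varepsilon\to0}
\frac{\area(\Sigma\cap B_\varepsilon(p))}{\pi\varepsilon^2}.
\]

Gulliver and Yamada \cite{GY} allowed the wire to be a \emph{graph}. This
means an embedded finite union of arcs, the edges, which are $C^2$ inside
and $C^1$ up to their ends, with at least two ends at each vertex. Let
$T_1,\dots,T_d$ be the unit tangents pointing into the edges at a vertex
$q$, and let $\vec k$ be the curvature vector of the edges. Their \emph{cone
total curvature} is
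\[
TC(\Gamma)=\int_\Gamma|\vec k|\,ds+\sum_q tc(q),\qquad
tc(q)=\max_{|e|=1}\sum_{j=1}^d\Big(\frac\pi2-\angle(T_j,e)\Big).
\]
Films spanning graphs display two familiar singularities. The
\emph{$Y$-cone} is the union of three half-planes at equal angles of
$120^\circ$ and has density $3/2$. The \emph{$T$-cone} is the cone from the
center of a regular tetrahedron over its edges and has density
$C_T=\frac3\pi\arccos(-\frac13)$.

Let $M^n$ be complete and simply connected, with sectional curvature
$K_M\le-\kappa^2\le0$. The main result of Gulliver, Park, Pyo, and Seo
\cite{GPPS} is that a surface $\Sigma\subset M$ which is strongly stationary
with respect to a graph $\Gamma$ (Definition \ref{df:ss}) satisfies
\begin{equation}\label{eq:main}
2\pi\,\Theta(\Sigma,p)\le TC(\Gamma)-\kappa^2\area(p\cone\Gamma).
\end{equation}
A version with the least cone area in place of $\area(p\cone\Gamma)$ already
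appears in the arXiv version of \cite{GY}. Two regularity theorems follow.
If the right side is at most $3\pi$ on the convex hull of $\Gamma$, then
$\Sigma$ is embedded or is part of a $Y$-cone. If $n=3$ and it is at most
$2\pi C_T$, then $\Sigma$ has only $Y$-singularities or is part of a
$T$-cone.

In this paper we give a short proof of \eqref{eq:main}, valid at every point
of $M$, including the points of $\Gamma$ (Theorem \ref{thm:density}). We
then obtain both regularity theorems, with their borderline cases (Theorems
\ref{thm:Y} and \ref{thm:T}). Section 4 treats the companion results for
$K_M\le b^2$. There we assume that distances are less than $\pi/(2b)$, which
is more restrictive than the diameter bound $\pi/b$ stated in \cite{GPPS};
the closing remark explains why.

The proofs of \eqref{eq:main} known to us follow the plan of \cite{CG}. One
gives $p\cone\Gamma$ a second metric, of constant curvature, and compares
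the density of $\Sigma$ with that of the new cone. One then compares the
areas and the boundary curvatures of the two cones. Finally one doubles
$\Gamma$, chooses an Euler circuit, and applies the Gauss--Bonnet formula to
the resulting singular disk.

Our proof has two steps, which meet in an explicit integral $\Omega(p)$ over
$\Gamma$. The first, $2\pi\Theta(\Sigma,p)\le\Omega(p)$, is the monotonicity
computation of \cite{EWW,CG,GY}, written with a single test field. In the
second we differentiate the angle $\theta$ between an edge and the radial
direction, and integrate by parts once along a radial geodesic. The result
is the pointwise inequality \eqref{eq:key}, which replaces the second
metric, both comparisons of cones, and the Gauss--Bonnet formula. It is
integrated one edge at a time, and the end values of $\theta$ produce the
terms $tc(q)$.

The use of $\theta$ is classical. For Euclidean polygons this angle
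telescopes in the same way in F\'ary's proof of the F\'ary--Milnor theorem
\cite{Fary}, as presented in \cite[Section 2]{PS}. Inequality
\eqref{eq:angle} is a one-sided form of Liouville's formula for geodesic
curvature in polar coordinates. Lower bounds for the total curvature of
closed curves in $M$ by means of geodesic cones go back to \cite{BH,Ts}.
What we add is \eqref{eq:parts}, which extracts both $\Omega(p)$ and the
area of the actual cone from that formula.

\section{Preliminaries}

Until Section 4, $M$ is as in \eqref{eq:main}. Following \cite{GY,GPPS}, let
$\mathcal S_\Gamma$ consist of the finite unions $\Sigma$ of immersed $C^2$
surfaces, called \emph{faces}, which have compact closure, are $C^1$ up to
their piecewise $C^1$ boundaries, and whose boundaries together contain
$\Gamma$. We regard $\Sigma$ as an integral varifold and use the same letter
for its compact support.

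\begin{df}[\cite{EWW}]\label{df:ss}
$\Sigma$ is \emph{strongly stationary with respect to $\Gamma$} if every
smooth vector field $X$ on $M$ satisfies
\begin{equation}\label{eq:ss}
\int_\Sigma\Div_\Sigma X\,dA\le\int_\Gamma|X^\perp|\,ds,
\end{equation}
where $X^\perp$ is the component of $X$ normal to $\Gamma$.
\end{df}

By the first variation formula, \eqref{eq:ss} says that under the flow of
$-X$ the area of $\Sigma$, plus the area swept out by $\Gamma$, does not
decrease to first order. This is the definition used in \cite{GPPS}. It
implies that $\Sigma$ is stationary in $M\setminus\Gamma$ and that its faces
are minimal.

Fix $p\in M$ and put $r=\dist(p,\cdot)$. Let
$\sigma(t)=\sinh(\kappa t)/\kappa$, or $\sigma(t)=t$ if $\kappa=0$, so that
$\sigma''=\kappa^2\sigma$. The curvature bound enters through two textbook
facts. First, $Z=\sigma(r)\nabla r$ is a smooth gradient field, and the
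Hessian comparison theorem states that
\begin{equation}\label{eq:hess}
Q:=\nabla Z-\sigma'(r)\,\mathrm{Id}\quad
\text{is symmetric and positive semidefinite.}
\end{equation}
Second, let $J\not\equiv0$ be a normal Jacobi field with $J(0)=0$ along a
unit speed geodesic $\gamma$ from $p$. Then $f=|J|$ is smooth for $t\ge0$
and positive for $t>0$, and
\begin{equation}\label{eq:jacobi}
\Hess r(J,J)=ff',\qquad f''\ge\kappa^2f.
\end{equation}
Indeed, $\nabla_J\nabla r=J'$ and
$ff''=|J'|^2-(f')^2-\langle R(J,\gamma')\gamma',J\rangle\ge\kappa^2f^2$.

The density estimate uses nothing else. For the regularity theorems we need
the basic facts about tangent cones.

\begin{thm}[\cite{Allard,AA,Simon}]\label{thm:gmt}
{\rm(a)} Let an integral $2$-varifold $\Sigma$ be stationary near a point
$p$ of its support. Then some sequence of dilations of $\exp_p^{-1}\Sigma$,
with factors tending to infinity, converges to a stationary integral cone
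$C$, called a tangent cone. For every such $C$ the supports converge locally
in Hausdorff distance, and $\Theta(C,0)=\Theta(\Sigma,p)\ge1$. If this
density is $1$, then $\Sigma$ is a smooth embedded surface near $p$.

{\rm(b)} A stationary integral $2$-dimensional cone $C$ in $\mathbb R^n$
meets the unit sphere in a finite net of geodesic arcs with integer
multiplicities. At each junction the unit tangents, counted with
multiplicity, sum to zero. For $x\neq0$ we have $\Theta(C,x)\le\Theta(C,0)$,
with equality only if $C$ is invariant under translations along
$\mathbb Rx$.
\end{thm}

The next lemma is a small part of the classical list of equiangular nets
(see \cite{Taylor}). We include a proof for completeness.

\begin{lem}\label{lem:cones}
Let $C\ne0$ be as in Theorem \ref{thm:gmt}{\rm(b)}, and put
$\Theta=\Theta(C,0)$. If $\Theta\le3/2$, then $C$ is a plane or a $Y$-cone.
If $n=3$ and $3/2<\Theta\le C_T$, then $C$ is a $T$-cone. In each case the
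multiplicity is one.
\end{lem}

\begin{proof}
The net has length $2\pi\Theta<4\pi$. At a point from which $m$ arcs issue,
counted with multiplicity, $C$ has density $m/2\le\Theta<2$. So all
multiplicities are one, and all junctions are triple, with angles $2\pi/3$.
If there is no junction, the net is a single great circle. Otherwise
$\Theta\ge3/2$, and in case of equality translation invariance makes $C$ a
$Y$-cone.

Now let $n=3$ and $\Theta>3/2$. The net cuts the sphere into convex
polygons, and a $j$-gon has area $A=(6-j)\pi/3$. There is no lune, since its
neighbors would contain antipodal points and be lunes too, making $C$ a
$Y$-cone. A triangle has sides $\arccos(-\frac13)$, so its perimeter $P$
equals $C_TA$. For $j\ge4$ the isoperimetric inequality $P^2\ge A(4\pi-A)$
gives $P\ge\sqrt5\,A>C_TA$. Since $\sum P=4\pi\Theta\le C_T\sum A$, all the
polygons are triangles, and the net is tetrahedral.
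\end{proof}

\section{Density and regularity in negatively curved spaces}

In this section $\Sigma\in\mathcal S_\Gamma$ is strongly stationary with
respect to $\Gamma$, and $p$ is any point of $M$. Parametrize each edge by
arc length $s$. Away from $p$, let $\theta\in[0,\pi]$ be the angle between
the unit tangent $T$ and $\nabla r$, and set
\[
\Omega(p)=\int_\Gamma\frac{\sin\theta}{\sigma(r)}\,ds.
\]

\begin{prop}\label{prop:mono}
$2\pi\,\Theta(\Sigma,p)\le\Omega(p)$.
\end{prop}

\begin{proof}
By \eqref{eq:hess} we have $\Div_\Sigma Z\ge2\sigma'(r)$, and the field
$X=Z/\sigma(r)^2=\nabla r/\sigma(r)$ satisfies
\begin{equation}\label{eq:div}
\Div_\Sigma X=
\frac{\tr_\Sigma Q+2\sigma'(r)\,(1-|\nabla_\Sigma r|^2)}{\sigma(r)^2}\ge0.
\end{equation}
Let $X_\varepsilon=Z/\sigma(\max\{r,\varepsilon\})^2$. For all but countably
many $\varepsilon$, the sphere $\partial B_\varepsilon(p)$ carries no area
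of $\Sigma$. For these $\varepsilon$, rounding off the corner of the maximum
shows that \eqref{eq:ss} holds for $X_\varepsilon$. Since
$|X_\varepsilon^\perp|\le\sin\theta/\sigma(r)$, we get
\begin{equation}\label{eq:mono}
\frac{2}{\sigma(\varepsilon)^2}\int_{\Sigma\cap B_\varepsilon(p)}\sigma'(r)\,dA
+\int_{\Sigma\setminus B_\varepsilon(p)}\Div_\Sigma X\,dA\le\Omega(p).
\end{equation}
As $\varepsilon\to0$, the upper limit of the first term is
$2\pi\Theta(\Sigma,p)$.
\end{proof}

\begin{prop}\label{prop:edge}
$\Omega(p)+\kappa^2\area(p\cone\Gamma)\le TC(\Gamma)$.
\end{prop}

\begin{proof}
If $p\in\Gamma$, count it as a vertex; this does not change $TC(\Gamma)$.
Let $c:[0,L]\to M$ be an edge. Fix $s\in(0,L)$ and write $r=r(c(s))$. Along
the unit speed geodesic from $p$ to $c(s)$, let $J$ be the normal Jacobi
field with $J(0)=0$ and $J(r)=T-\cos\theta\,\nabla r$. Put $f=|J|$, so that
$f(r)=\sin\theta$. The cone over $c$ is parametrized by
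$F(u,s)=\exp_p(u\exp_p^{-1}c(s))$, $0\le u\le1$. Here $|\partial_uF|=r$, and
the part of $\partial_sF$ normal to $\partial_uF$ is $J(ur)$. Hence
\[
\area(p\cone c)=\int_0^La(s)\,ds,\qquad\text{where}\quad
a(s)=\int_0^rf(t)\,dt.
\]

The function $\theta$ is locally Lipschitz on $(0,L)$, being the angle
between two $C^1$ unit vector fields. We claim that wherever it is
differentiable,
\begin{equation}\label{eq:key}
\frac{\sin\theta}{\sigma(r)}+\kappa^2a\le|\vec k|-\frac{d\theta}{ds}.
\end{equation}
If $\sin\theta=0$, then $J\equiv0$ and $\theta$ is at an extremum, so
\eqref{eq:key} reads $0\le|\vec k|$. Suppose that $\sin\theta>0$.
Differentiate $\cos\theta=\langle\nabla r,T\rangle$, and use
\eqref{eq:jacobi} and $\vec k\perp T$:
\[
-\sin\theta\,\frac{d\theta}{ds}=\Hess r(T,T)+\langle\nabla r,\vec k\rangle
\ge f'(r)\sin\theta-|\vec k|\sin\theta.
\]
Thus
\begin{equation}\label{eq:angle}
f'(r)\le|\vec k|-\frac{d\theta}{ds}.
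\end{equation}
The weight $w(t)=1-\sigma(r-t)/\sigma(r)$ is nonnegative on $[0,r]$ and
satisfies
\[
w(0)=0,\qquad w(r)=1,\qquad w'(r)=1/\sigma(r),\qquad
w''-\kappa^2w=-\kappa^2.
\]
So \eqref{eq:jacobi} and integration by parts give
\begin{equation}\label{eq:parts}
0\le\int_0^r(f''-\kappa^2f)\,w\,dt
=\big[f'w-fw'\big]_0^r-\kappa^2\int_0^rf\,dt
=f'(r)-\frac{\sin\theta}{\sigma(r)}-\kappa^2a.
\end{equation}
Together with \eqref{eq:angle}, this proves \eqref{eq:key}.

Integrating \eqref{eq:key} over the edge, we obtain
\[
\int_c\frac{\sin\theta}{\sigma(r)}\,ds+\kappa^2\area(p\cone c)\le
\int_c|\vec k|\,ds+\Big(\theta(0^+)-\frac\pi2\Big)
+\Big(\frac\pi2-\theta(L^-)\Big).
\]
At an end $q\ne p$, the corresponding bracket equals
$\frac\pi2-\angle(T_j,e)$, where $T_j$ points into the edge and
$e=-\nabla r(q)$. The vector $e$ is the same for all the edges at $q$, so
their brackets add up to at most $tc(q)$. At an end $q=p$ the bracket is
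$-\pi/2$, whereas $tc(p)\ge0$ because the sum defining it is odd in $e$.
Summing over the edges finishes the proof.
\end{proof}

The two propositions combine to give the density estimate.

\begin{thm}\label{thm:density}
Let $M^n$ be complete and simply connected with $K_M\le-\kappa^2\le0$, and
let $\Sigma\in\mathcal S_\Gamma$ be strongly stationary with respect to a
graph $\Gamma$. Then for every $p\in M$,
\[
2\pi\,\Theta(\Sigma,p)\le\Omega(p)\le
TC(\Gamma)-\kappa^2\area(p\cone\Gamma).
\]
\end{thm}

Since only \eqref{eq:ss} was used, the theorem holds for every compactly
supported strongly stationary rectifiable $2$-varifold. To deduce
regularity, we need the case of equality and the convex hull property.

\begin{df}
Let $C\subset T_pM$ be a cone. We call $\Sigma$ a \emph{totally geodesic
piece} of $C$ if $\Sigma$ is a union of geodesic segments starting at $p$,
$\Sigma\subset\exp_p(C)$, and every face of $\Sigma$ is totally geodesic
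with Gauss curvature $-\kappa^2$.
\end{df}

\begin{prop}\label{prop:equality}
If $p\in\Sigma\setminus\Gamma$ and $2\pi\Theta(\Sigma,p)=\Omega(p)$, then
$\Sigma$ is a totally geodesic piece of any of its tangent cones at $p$.
\end{prop}

\begin{proof}
By \eqref{eq:mono} and continuity, $\Div_\Sigma X=0$ on each face, away from
$p$. By \eqref{eq:div} and \eqref{eq:hess}, $Z$ is then tangent to the face,
and $Qv=0$ for all tangent vectors $v$. That is,
\[
\nabla_vZ=\sigma'(r)\,v.
\]
The normal part of this equation says that the second fundamental form
vanishes on all pairs $(v,Z)$. Its trace is zero, so the face is totally
geodesic. Differentiating once more, with $v$ tangent and orthogonal to
$\nabla r$, gives $R(v,\nabla r)Z=-\sigma''(r)v$. Hence the Gauss curvature
is $-\sigma''/\sigma=-\kappa^2$.

Next suppose that $x\in\Sigma$ and that a point $y$ of the segment
$\overline{px}$ is not in $\Sigma$. In polar coordinates $(r,\omega)$ at
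$p$, choose $0<\delta<r(y)$ and a neighborhood $W$ of $\omega(x)$ such that
$\Sigma$ misses $\{|r-r(y)|\le\delta,\ \omega\in W\}$. Let
$\psi=\alpha(\omega)\beta(r)$, where $\alpha$ and $\beta$ are smooth with
values in $[0,1]$, $\alpha$ is supported in $W$ and positive at $\omega(x)$,
$\beta=0$ for $r\le r(y)-\delta$, and $\beta'<0$ for $r\ge r(y)+\delta$.
Then $\partial_r\psi\le0$ on $\Sigma$, with strict inequality near $x$.
Repeat the proof of Proposition \ref{prop:mono} with the field
$(1-\psi)X_\varepsilon$. This field equals $X_\varepsilon$ near $p$, and its
component normal to $\Gamma$ is no longer than that of $X_\varepsilon$.
Outside $B_\varepsilon(p)$ its divergence on $\Sigma$ is
$-\partial_r\psi/\sigma(r)$, because $X$ is tangent and divergence free.
Therefore
\[
2\pi\Theta(\Sigma,p)+\int_\Sigma\frac{-\partial_r\psi}{\sigma(r)}\,dA
\le\Omega(p).
\]
The integral is positive, which contradicts the hypothesis.

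Thus $\exp_p^{-1}\Sigma$ is star-shaped about the origin. It lies in each of
its dilations by a factor greater than $1$, and hence in every tangent cone,
by Theorem \ref{thm:gmt}(a).
\end{proof}

\begin{df}[\cite{GPPS}]
Let $\cv(\Gamma)$ be the smallest closed convex set containing $\Gamma$. The
\emph{minimum cone area} of $\Gamma$ is
$\mathcal A(\Gamma)=\inf_{p\in\cv(\Gamma)}\area(p\cone\Gamma)$.
\end{df}

The following fact is well known.

\begin{lem}\label{lem:hull}
$\Sigma\subset\cv(\Gamma)$.
\end{lem}

\begin{proof}
The distance $h$ from $\cv(\Gamma)$ is a convex function on $M$. If $h>0$
somewhere on $\Sigma$, then $u=h+\delta r^2$ satisfies
$\max_\Sigma u>\max_\Gamma u$ for small $\delta>0$. By the approximation
theorem of Greene and Wu \cite{GW}, the sum of a convex function and a
smooth function with positive definite Hessian is a locally uniform limit of
smooth functions with positive definite Hessian. So we may assume that $u$
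is smooth and $\Hess u>0$. Let $\eta\ge0$ be smooth, nondecreasing, and
positive exactly on $(\max_\Gamma u,\infty)$. The field $\eta(u)\nabla u$
vanishes on $\Gamma$, while its divergence
$\eta'(u)|\nabla_\Sigma u|^2+\eta(u)\tr_\Sigma\Hess u$ has positive integral
over $\Sigma$. This contradicts \eqref{eq:ss}.
\end{proof}

As in \cite{GPPS}, the regularity statements concern the points off
$\Gamma$. A \emph{$Y$-singularity} is a point whose tangent cones are
$Y$-cones.

\begin{thm}\label{thm:Y}
Let $M$, $\Gamma$ and $\Sigma$ be as in Theorem \ref{thm:density}. If
$TC(\Gamma)\le3\pi+\kappa^2\mathcal A(\Gamma)$, then either
$\Sigma\setminus\Gamma$ is a smooth embedded surface, or $\Sigma$ is a
totally geodesic piece of a $Y$-cone.
\end{thm}

\begin{proof}
For $p\in\Sigma\setminus\Gamma$, Theorem \ref{thm:density} and Lemma
\ref{lem:hull} give $2\pi\Theta(\Sigma,p)\le\Omega(p)\le3\pi$. By Lemma
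\ref{lem:cones}, a tangent cone at $p$ is a plane or a $Y$-cone. In the
first case $\Sigma$ is smooth and embedded near $p$, by Theorem
\ref{thm:gmt}(a). In the second case both inequalities are equalities, and
Proposition \ref{prop:equality} applies.
\end{proof}

\begin{thm}\label{thm:T}
Let $M$, $\Gamma$ and $\Sigma$ be as in Theorem \ref{thm:density}, with
$n=3$. If $TC(\Gamma)\le2\pi C_T+\kappa^2\mathcal A(\Gamma)$, then either
every singular point of $\Sigma\setminus\Gamma$ is a $Y$-singularity, or
$\Sigma$ is a totally geodesic piece of a $T$-cone. If the inequality is
strict, the first alternative holds.
\end{thm}

\begin{proof}
Now $2\pi\Theta(\Sigma,p)\le\Omega(p)\le2\pi C_T$ for
$p\in\Sigma\setminus\Gamma$. By Lemma \ref{lem:cones}, a tangent cone at $p$
which is neither a plane nor a $Y$-cone is a $T$-cone. This forces equality
in both inequalities and in the hypothesis, and Proposition
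\ref{prop:equality} applies.
\end{proof}

\begin{Rmk}
Theorems \ref{thm:Y} and \ref{thm:T} recover Theorems 3.8 and 3.9 of
\cite{GPPS}; note that $3.649\pi<2\pi C_T$. The latter is stated for
$(\mathbf M,0,\delta)$-minimizing sets in $\mathcal S_\Gamma$. Boundaries
are understood there in the variational sense, which makes such sets
strongly stationary, and the proof in \cite{GPPS} uses this through its
Proposition 3.3. Theorem \ref{thm:T} shows that strong stationarity alone is
enough.
\end{Rmk}

\section{Density and regularity in spaces of small diameter}

Now let $M^n$ be a Riemannian manifold, not necessarily complete, with
$K_M\le b^2$ for some $b>0$. Let $\Sigma\in\mathcal S_\Gamma$ be strongly
stationary with respect to $\Gamma$. The faces of a totally geodesic piece
are now required to have Gauss curvature $b^2$.

\begin{df}
A point $p\in M$ is \emph{admissible} if $\exp_p$ maps some star-shaped open
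subset of $\{v\in T_pM:|v|<\pi/(2b)\}$ diffeomorphically onto a neighborhood
$U$ of $\Sigma$.
\end{df}

For example, every point is admissible if any two points of $M$ are joined
by exactly one geodesic and that geodesic is shorter than $\pi/(2b)$.

\begin{thm}\label{thm:positive}
At every admissible point $p$,
\begin{equation}\label{eq:positive}
2\pi\,\Theta(\Sigma,p)\le TC(\Gamma)+b^2\area(p\cone\Gamma).
\end{equation}
Suppose that all points of $\Sigma\setminus\Gamma$ are admissible. If the
right side of \eqref{eq:positive} is at most $3\pi$ at all of them, the
alternative of Theorem \ref{thm:Y} holds. If $n=3$ and it is at most
$2\pi C_T$ at all of them, the alternative of Theorem \ref{thm:T} holds.
\end{thm}

\begin{proof}
Work in $U$, with $r=|\exp_p^{-1}(\cdot)|$ and $\sigma(t)=\sin(bt)/b$, and
replace $\kappa^2$ by $-b^2$ throughout. Test fields are cut off outside a
neighborhood of $\Sigma$. The facts \eqref{eq:hess} and \eqref{eq:jacobi}
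remain true. Apart from its differential equation and initial values, the
only property of $\sigma$ used in Propositions \ref{prop:mono},
\ref{prop:edge} and \ref{prop:equality} is $\sigma'>0$. It gives the sign of
\eqref{eq:div}, the tangency of $Z$ in the case of equality, and $w\ge0$.
Since $\sigma'>0$ on $[0,\pi/(2b))$, the three propositions hold, and the
first two give \eqref{eq:positive}. The remaining statements follow as in
Theorems \ref{thm:Y} and \ref{thm:T}, with the hypothesis taking the place
of Lemma \ref{lem:hull}.
\end{proof}

\begin{Rmk}
In \cite[Theorem 4.4]{GPPS}, inequality \eqref{eq:positive} is stated for
diameter at most $\pi/b$. However, inequality (4.1) of that paper requires
$\cos br\ge0$, just as \eqref{eq:div} does. The bounds on curvature and
diameter alone do not imply \eqref{eq:positive}. To see this, take the round
$3$-sphere of radius $1/b$, a small totally geodesic disk with boundary
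$\Gamma$, and a point $p$ at distance $\pi/(2b)$ from its center. Add to the
disk $N$ great spheres which pass through $p$ and miss $\Gamma$. The union
is strongly stationary with respect to $\Gamma$ and has density $N$ at $p$,
while the right side of \eqref{eq:positive} does not depend on $N$. This
example is excluded if geodesics between points are unique, as is taken for
granted in \cite[Section 4]{GPPS}. We do not settle whether
\eqref{eq:positive} then holds when distances exceed $\pi/(2b)$.
\end{Rmk}

\end{document}
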